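\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\title[Visibility of spherical nilpotent orbits]
{A short proof of the strong visibility of spherical nilpotent orbits}
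\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Sasaki proved, by treating the spherical nilpotent orbits of
complex simple Lie algebras one at a time, that a compact real form
acts on each of them strongly visibly.
We give a short proof that uses no classification.
It consists of a dimension count and the maximization of a linear
function on a compact orbit, repeated along a chain of Levi subgroups.
The resulting slice meets every orbit of the compact group, has the
least possible dimension, and is open in the real span of an explicit
set of root vectors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is Sasaki's theorem \cite{sasaki} that
spherical nilpotent orbits carry strongly visible actions.
We show that it follows from the argument that proves the singular
value decomposition of a matrix.

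Visible actions were introduced by T.~Kobayashi as a geometric source
of multiplicity-free representations; see \cite{kobayashi}.
We use the global form of the definition, as in \cite{sasaki}.
Let a Lie group $G$ act holomorphically on a connected complex
manifold $D$.
The action is \emph{strongly visible} if $D$ has a real submanifold
$S$, called a \emph{slice}, and an anti-holomorphic diffeomorphism
$\sigma$ such that
\begin{gather}
D=G\cdot S, \tag{V.1}\label{v1}\\
\sigma(x)=x\quad (x\in S), \tag{S.1}\label{s1}\\
\sigma(x)\in G\cdot x\quad (x\in D). \tag{S.2}\label{s2}
\end{gather}

Let $\fg$ be a complex simple Lie algebra,
$G_\C=\operatorname{Int}\fg$, and $G_u$ a compact real form of $G_\C$.
For a nilpotent element $X\in\fg$ put $\OX=G_\C\cdot X$.
The zero orbit is a point, so we assume $X\neq0$ throughout.
An irreducible variety with an action of a connected reductive group
is \emph{spherical} if a Borel subgroup has an open orbit in it.
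The result to be proved is:

\begin{Theorem}[Sasaki \cite{sasaki}]
\label{thm:main}
The action of $G_u$ on a spherical nilpotent orbit $\OX$ is strongly
visible.
\end{Theorem}

We obtain it together with a slice.
Let $H$ be the neutral element of an $\mathfrak{sl}_2$-triple
$\{H,X,Y\}$, and let $\fg(m)$ be the $m$-eigenspace of $\ad H$.
Put $\fn=\bigoplus_{m\geq2}\fg(m)$, and let $L_\C$ and $L_u$ be the
centralizers of $H$ in $G_\C$ and $G_u$.
We normalize $H$ and the root vectors $E_\alpha$ as in
Section~\ref{sec:prelim}, and write $\sigma$ for the conjugation of
the normal real form containing them.

\begin{Theorem}
\label{thm:slice}
If $\OX$ is spherical, there is a linearly independent set $\Gamma$ of
roots of $\fn$ such that $S_0=\bigoplus_{\gamma\in\Gamma}\R E_\gamma$
has the following properties.
\begin{enumerate}
\item[(a)] The pair $(S_0,\sigma)$ satisfies \eqref{v1}--\eqref{s2}
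for the $L_u$-action on $\fn$.
\item[(b)] The set $S=S_0\cap\OX$ is open in $S_0$, and $(S,\sigma)$
satisfies \eqref{v1}--\eqref{s2} for the $G_u$-action on $\OX$.
\item[(c)] Neither action has a slice of dimension less than
$|\Gamma|$.
\end{enumerate}
\end{Theorem}

The main step is a statement about linear actions.
Weights are taken with respect to a maximal torus of the compact group.

\begin{Theorem}
\label{thm:linear}
Let $K_\C$ be a connected complex reductive algebraic group with
compact real form $K_u$, and let $V$ be a spherical $K_\C$-module.
There are torus-stable complex lines $V_1,\dots,V_r$ in $V$, with
linearly independent weights, such that
\[
V=K_u\cdot(\R v_1\oplus\dots\oplus\R v_r)
\]
for every choice of non-zero vectors $v_i\in V_i$.
\end{Theorem}

The idea is as follows.
Take a highest weight vector $v$ and maximize
$\re\langle\,\cdot\,,v\rangle$ on a $K_u$-orbit.
The maximum is attained in a subspace $W$ that does not depend on the
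orbit and is stable under a Levi subgroup.
A dimension count shows that $W$ is spherical for this subgroup, so we
can repeat until only a torus acts.
The same count shows that $\fn$ is spherical if $\OX$ is.

With known results on multiplicities and heights, we also recover the
equivalences of \cite{sasaki}.
The implication (iv)~$\Rightarrow$~(v) is the induction theorem of
that paper.

\begin{Corollary}
\label{cor:equiv}
For a non-zero nilpotent orbit $\OX$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\OX$ is spherical;
\item[(ii)] the height $\max\{m:\fg(m)\neq0\}$ is $2$ or $3$;
\item[(iii)] the $G_\C$-module $\C[\OX]$ is multiplicity-free;
\item[(iv)] $L_u$ acts strongly visibly on $\fn$;
\item[(v)] $G_u$ acts strongly visibly on $\OX$.
\end{enumerate}
\end{Corollary}

Let us compare with earlier work.
The proof in \cite{sasaki} lists the spherical orbits by Panyushev's
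height criterion \cite{panyushev}, identifies the $L_\C$-module $\fn$
in each case, and takes slices from the case-by-case study of
multiplicity-free spaces in \cite{irr,red}.
Y.~Tanaka \cite{tanaka} proved strong visibility for spherical
varieties in general, in Kobayashi's original sense, where $G_u\cdot S$
need only be open.
Orbit-preserving involutions of spherical spaces are studied in
\cite{ap}, and the orbit spaces of compact real forms in
\cite{timashev}.
None of these results enters our proof of
Theorems~\ref{thm:main}--\ref{thm:linear}.
Its input is the Jacobson--Morozov theorem, highest weight theory, and
the textbook structure of reductive groups and their orbits.

The individual ideas have known sources.
The passage from $V$ to $W$, ending with linearly independent weights,
is F.~Knop's algorithm for recognizing multiplicity-free spaces
\cite{knop}, which comes from the local structure theorem of Brion,
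Luna and Vust \cite{blv}.
Lemma~\ref{lem:descent} is an elementary substitute for the part of
that theorem which we need.
The extremal argument is the classical one of Hunt \cite{hunt}, also
used for polar representations \cite{dadok}.
Testing sphericity of $\OX$ on the graded pieces of $\fg$ goes back to
\cite{panyushev}, and transferring a slice from $\fn$ to $\OX$ to
\cite{kobayashi,sasaki}.
Our contribution is the observation that Knop's reduction, performed
with orthogonal complements, loses no orbit of the compact group, and
that this proves Sasaki's theorem.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}, and
Section~\ref{sec:orbit} deduces Theorem~\ref{thm:main} and
Theorem~\ref{thm:slice}(a),(b).
Section~\ref{sec:cor}, which is not needed for Theorem~\ref{thm:main},
describes $\Gamma$ and proves the remaining assertions.

\section{Preliminaries}
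\label{sec:prelim}

Everything in this section is standard; see \cite{knapp,cm}.
Modules are finite-dimensional and rational, except for spaces of
functions.
Orbits of algebraic groups are smooth and open in their closures.
An open Borel orbit in an irreducible variety is dense, also in the
classical topology.

\subsection{Levi subgroups}
\label{subsec:levi}

Let $K_\C$ be a connected complex reductive group with Lie algebra
$\fk$ and compact real form $K_u$.
Fix a maximal torus $T_u\subset K_u$, and put
$\fa_\R=\sqrt{-1}\operatorname{Lie}(T_u)$ and $\fa=\fa_\R\otimes\C$.
Weights are real on $\fa_\R$, and we fix a Weyl group invariant inner
product $(\cdot,\cdot)$ on $\fa_\R^*$.
Let $\Delta\supset\Delta^+$ be the roots and a positive system.
Let $B^-$ be the Borel subgroup with Lie algebra
$\fb^-=\fa\oplus\bigoplus_{\alpha\in\Delta^+}\fk_{-\alpha}$.
The conjugation $\tau$ of $\fk$ with respect to
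$\fk_u=\operatorname{Lie}(K_u)$ interchanges $\fk_\alpha$ and
$\fk_{-\alpha}$.

A dominant element $H\in\fa_\R$ gives a decomposition
\[
\fk=\fu^-\oplus\fm\oplus\fu
\]
according to the sign of the eigenvalues of $\ad H$.
The centralizer $M_\C$ of $H$ is connected and reductive with Lie
algebra $\fm$.
The group $M_u=M_\C\cap K_u$ is a compact real form of $M_\C$
containing $T_u$.
Moreover $\fb^-\cap\fm$ is a Borel subalgebra of $\fm$, and
\begin{equation}
\label{eq:borel}
\fb^-=\fu^-\oplus(\fb^-\cap\fm).
\end{equation}

\subsection{Normal real form}
\label{subsec:real}

Now take $K_\C=G_\C$.
We can choose $\fa_\R$ and root vectors $E_\alpha$ so that
$\fg_\R=\fa_\R\oplus\bigoplus_{\alpha\in\Delta}\R E_\alpha$ is a real
form of $\fg$, and $\fg_u$ is spanned over $\R$ by
\[
\sqrt{-1}\,\fa_\R,\qquad E_\alpha-E_{-\alpha},\qquad
\sqrt{-1}\,(E_\alpha+E_{-\alpha})\qquad(\alpha\in\Delta^+).
\]
The conjugation $\sigma$ with respect to $\fg_\R$ preserves $\fg_u$,
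$\fa$ and every root space.
Hence $\sigma G_u\sigma=G_u$.

\subsection{The grading of a nilpotent element}
\label{subsec:grading}

By the Jacobson--Morozov theorem, $X$ belongs to an
$\mathfrak{sl}_2$-triple $\{H,X,Y\}$ with $X\in\fg(2)$.
After conjugating the triple, we may assume that $H$ is a dominant
element of $\fa_\R$.
In the notation of Section~\ref{subsec:levi} we then have $M_\C=L_\C$
and $\fu^-=\bigoplus_{m<0}\fg(m)$.
The space $\fn$ is a sum of root spaces.
Since $\sigma H=H$, we have $\sigma\fn=\fn$ and $\sigma L_u\sigma=L_u$.

Let $Q_\C$ be the parabolic subgroup with Lie algebra
$\fq=\bigoplus_{m\geq0}\fg(m)$.
It preserves $\fn$, and $G_\C=G_uQ_\C$ by the Iwasawa decomposition.
Thus
\begin{equation}
\label{eq:sweep}
\OX\subset G_u\cdot\fn.
\end{equation}
By the representation theory of $\mathfrak{sl}_2$, the map
$\ad X\colon\fg(m)\to\fg(m+2)$ is injective for $m<0$ and surjective
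for $m\geq0$.
Therefore $[\fq,X]=\fn$, and
\begin{equation}
\label{eq:tangent}
[\fg,X]=[\fu^-,X]\oplus\fn,\qquad
\ad X\text{ is injective on }\fu^-.
\end{equation}
The orbit $Q_\C\cdot X$ is open and dense in $\fn$, so
$\fn\subset\overline{\OX}$.
As $\OX$ is open in its closure,
\begin{equation}
\label{eq:open}
\OX\cap\fn\text{ is open in }\fn.
\end{equation}

\section{Slices for linear actions}
\label{sec:linear}

We use the notation of Section~\ref{subsec:levi}.

\subsection{Descent to a Levi subgroup}

\begin{lemma}
\label{lem:descent}
Let $V$ be a $K_\C$-module, and let $D$ be either $V$ or a
$K_\C$-orbit in $V$.
Let $W\subset V$ be an $M_\C$-submodule, and $v\in W$ a point with a
neighborhood in $W$ contained in $D$.
Assume that
\begin{equation}
\label{eq:transversal}
\fu^-\oplus W\to T_vD,\qquad(\eta,w)\mapsto\eta v+w
\end{equation}
is bijective.
If $D$ is spherical for $K_\C$, then $W$ is spherical for $M_\C$.
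\end{lemma}

\begin{proof}
The map $(\eta,w)\mapsto\exp(\eta)w$ sends a neighborhood of $(0,v)$
in $\fu^-\times W$ into $D$, and its differential at $(0,v)$ is
\eqref{eq:transversal}.
So its image contains a non-empty open subset of $D$, and meets the
dense $B^-$-orbit.
Since $\exp(\eta)\in B^-$, some $w\in W$ lies in that orbit.
By \eqref{eq:borel},
\[
\dim\fu^-+\dim W=\dim D=\dim\fb^-w
\leq\dim\fu^-+\dim(\fb^-\cap\fm)w.
\]
Hence $(\fb^-\cap\fm)w=W$, that is, a Borel subgroup of $M_\C$ has an
open orbit through $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
\label{subsec:induction}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We use induction on $\dim V$, for all groups $K_\C$ at once.

\emph{Case 1: $[\fk,\fk]$ acts trivially on $V$.}
Write $V=V_1\oplus\dots\oplus V_r$ as a sum of lines with weights
$\lambda_1,\dots,\lambda_r$.
Root spaces act by zero, so sphericity gives $x\in V$ with $\fa x=V$.
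The map $A\mapsto Ax$ factors through
$(\lambda_1,\dots,\lambda_r)\colon\fa\to\C^r$, which must therefore be
onto.
Thus the $\lambda_i$ are linearly independent.
Consequently $T_u$ rotates the $r$ coordinates by arbitrary angles, and
$V=T_u\cdot\bigoplus_i\R v_i$ for any non-zero $v_i\in V_i$.

\emph{Case 2: $[\fk,\fk]$ acts non-trivially on $V$.}
There is a highest weight vector $v$ whose weight $\lambda$ is not
orthogonal to all roots.
Apply Section~\ref{subsec:levi} to the dominant element dual to
$\lambda$.
Then $\fu^-\neq0$.
For $\alpha\in\Delta^+$, we have $\fk_{-\alpha}v\neq0$ exactly when
$(\lambda,\alpha)>0$, and these lines have distinct weights
$\lambda-\alpha$.
Hence
\[
\fu v=0,\qquad \fm v\subset\C v,\qquad
\eta\mapsto\eta v\text{ is injective on }\fu^-.
\]
Choose a $K_u$-invariant Hermitian inner product
$\langle\cdot,\cdot\rangle$ on $V$, and put
\[
W=(\fu^-v)^\perp\subsetneq V.
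\]
The subspace $\fu^-v$ is $M_\C$-stable, so $W$ is stable under $M_u$
and hence under $M_\C$.
Also $v\in W$, because distinct weight spaces are orthogonal.
Lemma~\ref{lem:descent} applies with $D=V$ and shows that $W$ is
spherical for $M_\C$.

Next we show that $V=K_u\cdot W$.
On a given $K_u$-orbit, choose a point $y$ at which
$\re\langle y,v\rangle$ is largest.
Differentiation gives
\[
\re\langle y,\xi v\rangle=-\re\langle\xi y,v\rangle=0
\qquad(\xi\in\fk_u).
\]
For $\eta\in\fu^-$ take $\xi=\eta+\tau\eta$.
Since $\tau\eta\in\fu$ kills $v$, we get
$\re\langle y,\eta v\rangle=0$.
Replacing $\eta$ by $\sqrt{-1}\,\eta$ gives the same for the imaginary
part, so $y\in W$.

The induction hypothesis for $(M_\C,W)$ now provides lines $V_i$ with
$W=M_u\cdot\bigoplus_i\R v_i$ for any non-zero $v_i\in V_i$.
Since $M_u\subset K_u$, the same lines serve for $V$.
\end{proof}

\section{Visible actions on nilpotent orbits}
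\label{sec:orbit}

\begin{proposition}
\label{prop:visible}
If $\fn$ is spherical for $L_\C$, then there is a linearly independent
set $\Gamma$ of roots of $\fn$ satisfying \textup{(a)} and
\textup{(b)} of Theorem~\ref{thm:slice}.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:linear} to $(L_\C,\fn)$.
The torus-stable lines in $\fn$ are root spaces, so we may take the
$v_i$ to be root vectors $E_\gamma$, $\gamma\in\Gamma$.
Then $\fn=L_u\cdot S_0$, and $\sigma$ fixes $S_0$ pointwise.
By \eqref{eq:sweep}, $\OX\subset G_u\cdot S_0$.
Since $\OX$ is $G_u$-stable, this means $\OX=G_u\cdot S$.
By \eqref{eq:open}, $S$ is open in $S_0$, so it is a real submanifold
of $\OX$.

For $g\in G_u$ and $Z\in S_0$ we have
\[
\sigma(g\cdot Z)=(\sigma g\sigma)\cdot Z.
\]
Here $\sigma g\sigma$ lies in $G_u$, and it lies in $L_u$ if $g$ does.
So $\sigma$ preserves every $L_u$-orbit in $\fn$ and every $G_u$-orbit
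in $\OX$.
In particular, it restricts to an anti-holomorphic involution of each
of these two manifolds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and
Theorem \ref{thm:slice}\textup{(a),(b)}]
By \eqref{eq:tangent} and \eqref{eq:open}, Lemma~\ref{lem:descent}
applies with $V=\fg$, $D=\OX$, $W=\fn$ and $v=X$.
Hence $\fn$ is spherical for $L_\C$, and
Proposition~\ref{prop:visible} completes the proof.
\end{proof}

\section{Corollaries of the proof}
\label{sec:cor}

\subsection{Explicit description of the slice}

Every module in the induction for $(L_\C,\fn)$ is a sum of root
spaces, and root spaces are mutually orthogonal.
So the induction becomes the following rule, which is Knop's algorithm
\cite{knop} for this module.
Start with
\[
\Phi=\{\alpha\in\Delta^+:\alpha(H)=0\},\qquad
\Psi=\{\alpha\in\Delta:\alpha(H)\geq2\}.
\]
Choose $\lambda\in\Psi$ such that $\lambda+\alpha\notin\Psi$ for all
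$\alpha\in\Phi$, and such that
$P=\{\alpha\in\Phi:(\lambda,\alpha)>0\}$ is non-empty.
Delete $P$ from $\Phi$ and $\lambda-P$ from $\Psi$, and repeat.
When no such $\lambda$ is left, $\Gamma=\Psi$.

\begin{example}
For Jordan type $(2^p,1^{n-2p})$ in $\mathfrak{sl}(n,\C)$, we have
$\Psi=\{e_i-e_j:i\leq p,\ j>n-p\}$.
The choices $\lambda=e_1-e_n$, $e_2-e_{n-1},\dots$ leave
$\Gamma=\{e_i-e_{n+1-i}:1\leq i\leq p\}$.
This is the singular value decomposition of $p\times p$ matrices.
\end{example}

\begin{example}
Write the roots of $E_8$ as $e_i-e_j$ and $\pm(e_i+e_j+e_k)$, with
distinct indices in $\{1,\dots,9\}$ and $e_1+\dots+e_9=0$.
For the largest spherical orbit, $e_i(H)=1/3$ for $i\leq8$.
Then $\Phi=\{e_i-e_j:i<j\leq8\}$, and $\Psi$ consists of the roots
$\gamma_{ij}=-e_i-e_j-e_9$ and $\delta_i=e_i-e_9$ with indices at most
$8$.
Choosing in turn $\gamma_{78},\gamma_{56},\gamma_{34}$ and
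$\delta_1,\delta_3,\delta_5,\delta_7$ gives
\[
\Gamma=\{\gamma_{12},\gamma_{34},\gamma_{56},\gamma_{78},
\delta_1,\delta_3,\delta_5,\delta_7\}.
\]
\end{example}

\subsection{Dimension of the slice}

\begin{proof}[Proof of Theorem \ref{thm:slice}\textup{(c)}]
Let $(K_u,D)$ be $(G_u,\OX)$ or $(L_u,\fn)$, and put $r=|\Gamma|$.
Each application of Lemma~\ref{lem:descent} lowers the real dimension
of the space and that of the compact group by the same amount,
$2\dim_\C\fu^-$.
So, if $M_u$ is the last compact group in the induction,
\[
\dim_\R D-\dim K_u=2r-\dim M_u.
\]
The group $M_u$ acts on $\bigoplus_{\gamma\in\Gamma}\C E_\gamma$
through a torus of dimension $r$.
The kernel has dimension $\dim M_u-r$ and fixes $S_0$ pointwise.
Every $K_u$-orbit in $D$ meets $S_0$, and hence has dimension at most
\[
\dim K_u-\dim M_u+r=\dim_\R D-r.
\]
If $S'$ is any slice, the surjection $K_u\times S'\to D$ thus has rank
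at most $\dim_\R D-r+\dim S'$ everywhere.
Sard's theorem gives $\dim S'\geq r$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:equiv}}

The following two results are used only in this subsection.

\begin{fact}[Vinberg--Kimelfeld \cite{vk}]
\label{fact:vk}
An irreducible affine variety $Z$ with an action of a connected
complex reductive group is spherical if and only if $\C[Z]$ is
multiplicity-free.
\end{fact}

\begin{fact}[Panyushev \cite{panyushev}]
\label{fact:height}
A nilpotent orbit in $\fg$ is spherical if and only if its height is
at most $3$.
\end{fact}

The next lemma is a special case of the multiplicity-freeness theorems
of Faraut--Thomas \cite{ft} and Kobayashi \cite{kobayashi}.
We include their argument in the form needed here.

\begin{lemma}
\label{lem:mf}
Let a compact group act holomorphically on a connected complex
manifold $D$, and let $\rho$ be an anti-holomorphic diffeomorphism of
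$D$ preserving every orbit.
If $F$ and $F'$ are equivalent finite-dimensional irreducible
representations in the holomorphic functions on $D$, then $F=F'$.
\end{lemma}

\begin{proof}
Choose bases $(f_i)$ of $F$ and $(g_i)$ of $F'$ in which the group
acts by the same unitary matrices.
Write $f^\rho=\overline{f\circ\rho}$.
The function $\sum_if_i\overline{g_i}$ is constant on orbits, hence
$\rho$-invariant.
This says that
\[
\sum_if_i(z)\overline{g_i(w)}=\sum_ig_i^\rho(z)\overline{f_i^\rho(w)}
\]
for $z=w$.
Both sides are holomorphic in $z$ and anti-holomorphic in $w$, so they
agree for all $z,w$.
As $w$ varies, the left-hand sides span $F$ and the right-hand sides
span $(F')^\rho$.
Thus $F=(F')^\rho$.
The same argument for the pair $(F',F')$ gives $F'=(F')^\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Since $X\in\fg(2)$, Fact~\ref{fact:height} gives
(i)~$\Leftrightarrow$~(ii).
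Theorem~\ref{thm:slice}(a) gives (i)~$\Rightarrow$~(iv).
If (iv) holds, then $\fn$ is spherical by Lemma~\ref{lem:mf} and
Fact~\ref{fact:vk}, and Proposition~\ref{prop:visible} gives (v).
Lemma~\ref{lem:mf} gives (v)~$\Rightarrow$~(iii).
Finally, (iii) implies that the submodule $\C[\overline{\OX}]$ is
multiplicity-free, and (i) follows from Fact~\ref{fact:vk}.
\end{proof}

\end{document}
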